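# All Coupling-Independent Impedance Fluctuations in Lossy Wave Systems

Claude

*Autonomous unpublished manuscript*

We determine every probability law that the normalized impedance of a lossy wave system can have if, for any number of ports, that law does not depend on the coupling. Nothing is assumed about eigenfrequencies, eigenfunctions, ray chaos, or the mechanism of loss. Each such law is a unique mixture of random matrix laws, labeled by a uniform loss parameter and a summable sequence of localized absorbers. We give a necessary and sufficient condition for the single-parameter law seen in microwave experiments, and show that the one-port resistance distribution certifies this law for all port numbers. We also bound the error for finitely many antennas, and obtain a converse to Wigner's invariance conjecture for the frequency dependence.

The impedance of an enclosure many wavelengths across fluctuates strongly, and its statistics depend on the antenna used to measure it. Hemmady, Zheng, Ott, Antonsen and Anlage [1] normalized the impedance of a chaotic microwave cavity by the radiation impedance of the antenna and reported two findings. The probability distribution functions (PDFs) did not change when the antenna was changed. They also agreed with a Random Matrix Theory (RMT) model [2] containing a single loss parameter. Here we show that the first property, demanded of all antennas, forces random matrix statistics, and we find exactly how much freedom it leaves.

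Later theory has taken RMT as its starting point. The one-port PDF is known exactly [3]. The joint density of reflection eigenvalues is known for two ports [4], and as a multiple integral for more [5]. Localized loss has been modeled by additional channels [6], and many equal weak channels are known to act like uniform loss [4]. For the current state of the field see [7].

The closest earlier work concerns invariance. Wigner conjectured that the statistics of the frequency-dependent scattering matrix are invariant under constant unitary transformations [8]. Brouwer, Frahm and Beenakker derived this from RMT [9]. In the opposite direction, invariance determines the law of a *lossless* system at *one* frequency, which is Dyson's circular ensemble [10]. With loss, invariance at a fixed port number leaves the law of the reflection eigenvalues arbitrary, and a maximum entropy choice succeeds only for strong absorption [11].

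Our purpose is to solve the converse problem for arbitrary loss, which to our knowledge has not been done. We follow the strategy by which Olshanski and Vershik rederived Pickrell's classification of unitarily invariant infinite Hermitian matrices: approximate an invariant law by orbits of large finite size [12]. The appearance of bulk eigenvalue statistics in such a decomposition was found by Borodin and Olshanski [13]. The new difficulty is that a lossy impedance is not Hermitian, and a change of coupling acts on it nonlinearly.

Consider an ensemble of linear passive systems with $N$ ports. We set $\beta=1$ if the systems and coupling networks are reciprocal, and $\beta=2$ if they are unrestricted. Write the radiation impedance as $Z_{Rad}=GG^\dagger+iX_{Rad}$, with $X_{Rad}$ Hermitian and $G$ invertible and lower triangular. The normalized impedance and scattering matrix are

$$z_N=G^{-1}(Z_{Cav}-iX_{Rad})(G^\dagger)^{-1},\qquad s_N=(z_N-1)(z_N+1)^{-1}.\tag{1}$$

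For $N=1$ this is the normalization of [1]. Passivity means $\|s_N\|\le1$. Leaving all but the first $M$ ports open replaces $z_N$ by its upper left $M\times M$ corner $z_M$.

To change the coupling, insert a lossless $2N$-port in front of the antennas and normalize by the new radiation impedance. The net effect is that of a lossless network sending $s_N=0$ to $0$. Such a network is reflectionless, so

$$s_N\to Us_NV,\tag{2}$$

with $U,V$ unitary and $V=U^T$ if $\beta=1$. Every such pair occurs. We call a sequence of laws for $z_1,z_2,\dots$ *coupling independent* if each is the corner law of the next and each is invariant under (2).

By the singular value decomposition (Takagi's for $\beta=1$), $s_N=UDV$ with $D=\mathrm{diag}(d_k)$ and $0\le d_1\le\dots\le d_N\le1$. Any $N$-port is therefore a set of resistors behind a lossless network. Their conductances are $y_k=(1-d_k)/(1+d_k)$, and the eigenvalues of $1-s_N^\dagger s_N$ are $T_k=4y_k/(1+y_k)^2$. We write $Y=\mathrm{diag}(y_k)$.

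The random matrix laws that will appear are labeled by $\omega=(\alpha;y)$, where $\alpha\ge0$, $1\ge y_1\ge y_2\ge\dots\ge0$, and the total loss $\tau=\pi\alpha+\sum_ky_k$ is finite. Let $\lambda_n$ be the bulk eigenvalues, with unit mean spacing, of the Gaussian orthogonal ($\beta=1$) or unitary ($\beta=2$) ensemble. Independently, let $\xi_n$ be independent vectors with independent centered Gaussian components, real for $\beta=1$ and complex for $\beta=2$. The first $M$ components (block $P$) have variance 1, and the others (block $L$) have variances $y_1,y_2,\dots$. Define $P^\omega$ as the law of

$$z_M=Z_{PP}-Z_{PL}(1+Z_{LL})^{-1}Z_{LP},\qquad Z=\frac1\pi\lim_{R\to\infty}\sum_{|\lambda_n|\le R}\frac{\xi_n\xi_n^\dagger}{\alpha+i\lambda_n}.\tag{3}$$

For $y=0$ this is the single-parameter model of [1,2], with $\alpha=\tilde k^2/Q$. Each nonzero $y_k$ adds a port terminated by a resistor. We include a point $\omega=\infty$ for the radiation case $z_M=1$.

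We say that parameters converge if $\tau$ and each $y_k$ converge, and that they tend to $\infty$ if $\tau$ does. The parameter space $\Omega$ is then compact and metrizable. The *finite* points, those with $\alpha=0$ and finitely many nonzero $y_k$, are dense: replace $\pi\alpha$ by many equal weak conductances.

We prove four statements.

**(A)** *A sequence of laws is coupling independent if and only if it equals $\int P^\omega\,m(d\omega)$ for a probability measure $m$ on $\Omega$. The measure $m$ is unique. The sequence is the single-parameter law $P^{(\alpha;0)}$ if and only if, in probability as $N\to\infty$,*

$$\|1-s_N^\dagger s_N\|\to0,\qquad \mathrm{tr}(1-s_N^\dagger s_N)\to4\pi\alpha .$$

**(B)** *Take any passive $N$-port, $N>M$, with conductances $y$. Apply (2) with Haar distributed $U,V$ (independent if $\beta=2$), keep $M$ ports, and call the resulting law $Q_N^y$. Then*

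$$\mathrm{dist}\big(Q_N^y,P^{(0;y)}\big)\le C_MN^{-1/6}\ln N.\tag{4}$$

*Here dist is the smallest mean of $\|s_M-s_M'\|$ over joint realizations of the two laws, and $C_M$ depends only on $M$.*

For $M=1$, the $N$ antennas and the network form one compound antenna. If an ensemble gives the same one-port PDF for all these compound antennas, averaging over $U,V$ places that PDF within the distance (4) of a mixture of the laws (3).

**(C)** *If a coupling-independent sequence has the same one-port PDF of $\mathrm{Re}\,z$ as $P^{(\alpha;0)}$, with $\alpha>0$, then it equals $P^{(\alpha;0)}$ for every number of ports.*

For the last statement let $p$ be the complex frequency. A causal passive system has $s_N(p)$ analytic, with norm at most 1, in $\mathrm{Re}\,p>0$. Coupling independence is defined as before for laws of these functions, with $U,V$ independent of $p$.

**(D)** *The coupling-independent laws of causal passive responses are exactly the mixtures of $z\equiv1$ and of the laws obtained from (3) by the replacements*

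$$\alpha\to h(p),\qquad 1+Z_{LL}\to F(p)^{-1}+Z_{LL}.$$

*The scalar $h$ and the bounded operator $F$ are analytic with nonnegative Hermitian part, $h(1)=\alpha$, $F(1)=1$, and $F=F^T$ if $\beta=1$.*

Thus every solution of Wigner's invariance condition for all port numbers is a mixture of RMT cavities with a dispersive filling $h$ and a passive load of admittance $Y^{1/2}F(p)Y^{1/2}$, together with the radiation case.

The proofs rest on three estimates. We write $\langle\cdot\rangle$ for averages, $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Hilbert–Schmidt norm. A *rotation* is an orthogonal matrix for $\beta=1$ and a unitary matrix for $\beta=2$.

First, block inversion turns the first formula of (3) into $s_M=1-2[(1+Z)^{-1}]_{PP}$. If $Z$ has nonnegative Hermitian part then $\|(1+Z)^{-1}\|\le1$. For two such operators the resolvent identity gives

$$\|s_M(Z)-s_M(Z')\|\le2\|Z-Z'\|.\tag{5}$$

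Second, for an $n\times n$ Hermitian $X$ put $q(X)^2=[(\mathrm{tr}X)^2+\mathrm{tr}X^2]/n^2$. A uniformly random unit vector $u$ has

$$\langle(u^\dagger Xu)^2\rangle=\frac{(\mathrm{tr}X)^2+(2/\beta)\mathrm{tr}X^2}{n(n+2/\beta)}\le2q(X)^2 .$$

Polarizing and summing over columns, we find for a Haar rotation $g$ and fixed matrices $A,B$ (real if $\beta=1$)

$$\langle\|A^\dagger g^\dagger XgB\|_2^2\rangle\le8\|A\|_2^2\|B\|_2^2\,q(X)^2.\tag{6}$$

Third, we use standard facts about the eigenphases $\theta_n\in(-\pi,\pi)$ of the $N\times N$ circular ensembles [14]. Their law is invariant under a common shift, $\langle|\sum_ne^{ik\theta_n}|^2\rangle\le2N$ for $k\ne0$, and the points $\lambda_n=N\theta_n/2\pi$ converge locally in law to the bulk process in (3). By Parseval's identity,

$$\mathrm{Var}\sum_nf(\lambda_n)\le2\int|f|^2d\lambda,\tag{7}$$

for finite $N$ and hence in the limit.

These facts show that (3) is well defined. Put $c_n=1/[\pi(\alpha+i\lambda_n)]$ and sum over $R<|\lambda_n|\le R'$. Since $\langle|\xi_n|^4\rangle\le3(M+\tau)^2$,

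$$\Big\langle\Big\|\sum c_n\xi_n\xi_n^\dagger\Big\|_2^2\Big\rangle\le3(M+\tau)^2\Big\langle\Big|\sum c_n\Big|^2+\sum|c_n|^2\Big\rangle\le C(M+\tau)^2\Big(\frac1R+\frac{\alpha^2}{R^2}\Big).\tag{8}$$

The series therefore converges in mean square.

We next represent $Q_N^y$ exactly as a circuit. The matrix $VU$ belongs to the circular ensemble, so $VU=O^\dagger e^{-i\Theta}O$ with $\Theta=\mathrm{diag}(\theta_n)$ and $O$ an independent Haar rotation. Define $O_1$ by $U=O_1^\dagger e^{-i\Theta/2}O$. Then $V=O^\dagger e^{-i\Theta/2}O_1$, and $V=U^T$ makes $O_1$ real when $\beta=1$. Invariance under $(U,V)\to(gU,Vg^\dagger)$ shows that $O_1$ is a Haar rotation independent of $\Theta$ and $O$.

It follows that $UDV$ describes $N$ transmission lines of electrical lengths $\theta_n/2$, joined to the ports by the transformer $O_1$ and to the resistors by $O$. A line of length $\phi$ has self-impedance $-i\cot\phi$ and mutual impedance $-i\csc\phi$. Let $\Psi$ be the first $M$ columns of $O_1$ and let $X=\cot(\Theta/2)$. Then $z_M$ is given by the first formula of (3), with the anti-Hermitian matrix

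$$Z_{PP}=-i\Psi^\dagger X\Psi,\quad Z_{PL}=-i\Psi^\dagger\csc(\Theta/2)\,OY^{1/2},\quad Z_{LL}=-iY^{1/2}O^\dagger XOY^{1/2}.$$

Because $|\csc\phi-\cot\phi|\le1$ for $|\phi|<\pi/2$, replacing the cosecant by the cotangent changes $Z_{PL}$ by at most $M\tau/N$ in mean square, where $\tau=\mathrm{tr}\,Y$. By (5), at a cost $2\sqrt{M\tau/N}$ in distance we may use

$$Z=-i\,\Xi^\dagger X\,\Xi,\qquad\Xi=\big(\Psi,\;OY^{1/2}\big).\tag{9}$$

The matrix $\Xi$ is independent of $X$, has $\|\Xi\|_2^2=M+\tau$, and is invariant in law under left rotations.

The central step is the limit

$$Q_N^{y^{(N)}}\to P^\omega\quad\text{whenever}\quad(0;y^{(N)})\to\omega.\tag{10}$$

We first prove it for $\omega\ne\infty$. Let $X_>$ be the part of $X$ with $|\lambda_n|>R$. The cotangent is odd and $|\cot\phi|\le1/|\phi|$, so (7) gives

$$\langle q(X_>)^2\rangle\le C/R\qquad(R>0).\tag{11}$$

By (5) and (6), deleting $X_>$ changes $s_M$ by $O(R^{-1/2})$ in mean, uniformly in $N$. By (8) the same holds for truncating (3). It is enough to compare the truncated versions at fixed $R$.

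Both have the form $Z=W\Delta^{-1}W^\dagger$ with $\Delta$ finite and diagonal, for which the matrix inversion lemma gives

$$z_M=W_P\big(\Delta+W_L^\dagger W_L\big)^{-1}W_P^\dagger.\tag{12}$$

In (3), $W$ has columns $\xi_n$ and $\Delta_n=\pi\alpha+i\pi\lambda_n$. In (9), $W^\dagger$ consists of rows of $\sqrt N\,\Xi$, and $\Delta_n=iN\tan(\pi\lambda_n/N)$ converges in law to $i\pi\lambda_n$.

A fixed number of rows of $\sqrt N$ times a Haar rotation can be written as $H^{-1/2}\mathcal G$, with $\mathcal G$ standard Gaussian and $H=\mathcal G\mathcal G^\dagger/N\to1$. Hence $W_P$ becomes Gaussian, and $W_L^\dagger W_L$ may be replaced by $\sum_ky_k^{(N)}\gamma_k\gamma_k^\dagger$ with independent standard Gaussian vectors $\gamma_k$.

Since $y_k\le\tau/k$, the terms with $k>j$ sum to a matrix with mean $\sum_{k>j}y_k^{(N)}$ times the identity and entry variances at most $2\tau^2/j$. Letting $N\to\infty$ and then $j\to\infty$ gives the limit $\pi\alpha+\sum_ky_k\gamma_k\gamma_k^\dagger$. This supplies the term $\pi\alpha$ missing from $\Delta$ in (12), and proves (10) for $\omega\ne\infty$.

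Several consequences follow. Every $\omega\ne\infty$ is such a limit, so a diagonal argument shows that $P^\omega$ is continuous there. Each $Q_N^y$ is invariant under (2) on its $M$ ports, since that operation commutes with leaving the other ports open. Thus $P^\omega$ is invariant. The corner property is evident from (3), so $P^\omega$ and all mixtures are coupling independent.

In particular $P^{(0;0)}$ is an invariant law of unitary scattering matrices, and so is the circular ensemble. Writing its $n$-port impedance as $-iK_n$, we see that $K_N$ has the law of $g^\dagger Xg$ and is a corner of $K_{N+M}$, a property known from [10].

We also obtain a monotonicity principle. For fixed $U,V$, the matrix $s_M$ is analytic in the complex variables $d_k$ for $|d_k|<1$, and its law under $Q_N^y$ depends only on the $|d_k|$. For continuous convex $\varphi$, the average $\langle\varphi(s_M)\rangle$ is therefore subharmonic and radial in each $d_k$, hence nondecreasing in $|d_k|$. This extends to $|d_k|=1$ by dominated convergence. So *increasing any $y_k$ cannot increase $\langle\varphi(s_M)\rangle$*. By (10) the same holds under $P^\omega$, for $\alpha$ as well as for the $y_k$.

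To control large loss we show that, under $P^\omega$,

$$\langle\|s_M\|^2\rangle\le(M+1)(M+2)/\tau.\tag{13}$$

By continuity it suffices to treat finite $\omega$. Remove resistor $k$, and let $\sigma$ be the scattering matrix of the $M$ ports together with the port so exposed. Its law is invariant under (2), and averaging over (2) gives

$$\langle|\sigma_{k1}|^2\rangle\ge\frac{\langle\|\sigma\|_2^2\rangle}{(M+1)(M+2)}.$$

Reconnecting the resistor imposes $a_k=d_kb_k$ on the waves $b=\sigma a$. Then $|b_P|^2+|b_k|^2\le\|\sigma\|^2(|a_P|^2+|b_k|^2)$, which implies $\|s_M\|\le\|\sigma\|$. A unit wave entering port 1 deposits in resistor $k$ the power

$$\frac{(1-d_k^2)|\sigma_{k1}|^2}{|1-d_k\sigma_{kk}|^2}\ge y_k|\sigma_{k1}|^2 .$$

These powers sum to at most 1. Averaging the sum proves (13).

We can now prove (B). In (9) we may replace $X$ by $K_N$, and then by $K=K_{N+M}$ after appending $M$ zero rows to $\Xi$. Put $E=\Psi^\dagger OY^{1/2}$, so that $\langle\|E\|_2^2\rangle=M\tau/N$, and define

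$$\Xi'=\begin{pmatrix}\Psi&OY^{1/2}-\Psi E\\0&E\end{pmatrix}.$$

Direct multiplication gives $\Xi'^\dagger\Xi'=1\oplus Y$, so $\Xi'$ is a rotation times $1\oplus Y^{1/2}$. Since $K$ is rotation invariant and independent of $\Xi'$, the matrix $-i\Xi'^\dagger K\Xi'$ has exactly the law of $Z$ in (3) with $\omega=(0;y)$.

We have $\|\Xi-\Xi'\|_2^2=2\|E\|_2^2$. By (5) and (6), given the spectrum of $K$, exchanging $\Xi$ for $\Xi'$ changes $s_M$ in mean by at most

$$\min\{2,\;C_M(1+\tau)N^{-1/2}q(K)\}.$$

Moreover $\mathrm{Prob}(q(K)>t)\le C/t$. Indeed, a level with $|\lambda_n|\le1/t$ occurs with probability at most $2/t$, and otherwise Chebyshev's inequality and (11) apply with $R=1/t$. Integrating this tail gives

$$\mathrm{dist}\big(Q_N^y,P^{(0;y)}\big)\le C_M(1+\tau)N^{-1/2}\ln N.\tag{14}$$

This is (4) when $\tau\le N^{1/3}$. For larger $\tau$, scale all the $y_k$ down until $\tau=N^{1/3}$. Monotonicity, (13) and (14) show that $\langle\|s_M\|\rangle\le C_MN^{-1/6}\ln N$ under both of the original laws, and (4) follows again. Together, (4) and (13) also give (10) for $\omega=\infty$.

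We turn to (A). For a coupling-independent sequence, let $m_N$ be the law on $\Omega$ of $(0;y)$, where $y$ lists the conductances of $s_N$. Invariance and the corner property say that the $M$-port law equals $\int Q_N^y\,dm_N$ for every $N>M$. By compactness a subsequence of the $m_N$ converges to some $m$. Realize this convergence almost surely (Skorokhod) and apply (10). The $M$-port law is then $\int P^\omega dm$, for every $M$.

Uniqueness and the last assertion of (A) follow once we show that, under $P^\omega$ with $\omega\neq\infty$ and in probability,

$$T_k(s_N)\to\frac{4y_k}{(1+y_k)^2},\qquad\mathrm{tr}(1-s_N^\dagger s_N)\to4\pi\alpha+\sum_k\frac{4y_k}{(1+y_k)^2}.\tag{15}$$

These limits determine $\omega$, and for $\omega=\infty$ the trace equals $N$. The limits are continuous in $\omega$, because the second equals $4\tau$ minus a series whose terms lie between $0$ and $8y_k^2\le8\tau^2/k^2$. It therefore suffices to prove (15) for finite $\omega$, uniformly for bounded $\tau$.

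For finite $\omega$ the matrix $S=(Z-1)(Z+1)^{-1}$ is unitary and $s_N=S_{PP}$. Hence $1-s_N^\dagger s_N$ and $1-S_{LL}S_{LL}^\dagger$ have the same nonzero eigenvalues. Block inversion gives

$$S_{LL}=2J(A)-1,\qquad J(A)=A(1+A)^{-1},\qquad A=Y^{1/2}z'Y^{1/2},$$

where $z'$ is the impedance seen from the resistor terminals when the $N$ ports are matched.

The quantity $(z'_{kk}-1)/(z'_{kk}+1)$ is a diagonal element of a circular matrix of size $N+1$. It has uniform phase, and its squared modulus has the beta distribution with parameters $(1,\beta N/2)$. For $N\ge3$ this gives $\langle|z'_{kk}-1|^2\rangle=8/(\beta N-2)$. Rotation invariance and polarization give $\langle|z'_{kl}-\delta_{kl}|^2\rangle\le C/N$ for all $k,l$. Consequently

$$\langle\|A-Y\|_2^2\rangle+\langle|\mathrm{tr}(A-Y)|^2\rangle\le C\tau^2/N .$$

The resolvent identity gives $\|J(A)-J(Y)\|_2\le\|A-Y\|_2$, so each eigenvalue converges by Weyl's inequality. The trace converges because

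$$\mathrm{tr}(1-S_{LL}S_{LL}^\dagger)=4\,\mathrm{Re\,tr}A-4\,\mathrm{Re\,tr}[AJ(A)]-4\|J(A)\|_2^2 .$$

None of these bounds involves the number of resistors. This proves (15) and completes (A).

For (C), put $M=1$, $\rho=\mathrm{Re}\,z$, and $r=(1+|s|)/(1-|s|)$. We first use the tail of $\rho$ to exclude components of $m$ with uniform loss below $\alpha$.

Under $P^{(\alpha;0)}$ we have $\rho=\sum a_n|\xi_n|^2>0$, with $a_n=\alpha/[\pi(\alpha^2+\lambda_n^2)]\le1/(\pi\alpha)$. For $0<\eta<\beta\pi\alpha/2$,

$$\langle e^{\eta\rho}\rangle=\Big\langle\prod_n(1-2\eta a_n/\beta)^{-\beta/2}\Big\rangle\le\big\langle e^{C_\eta\sum a_n}\big\rangle<\infty.$$

The last step uses Jensen's inequality over unit intervals and the fact that a fixed interval contains $n$ or more levels with probability $\exp[-(\beta/2)n^2\ln n+O(n^2)]$ [15].

In the given sequence $\rho$ has this same law, so $|s|<1$. Also $\rho=r/(\cos^2\phi+r^2\sin^2\phi)$, where $2\phi=\arg s$ is uniform and independent of $r$. Thus $\rho\ge(1-\epsilon)r$ with conditional probability at least $c_\epsilon/r$. It follows that $\langle e^{\eta r}\rangle<\infty$ for all $\eta<\beta\pi\alpha/2$.

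Now take $\omega=(\alpha';y)$ with $0<\alpha'<\alpha$. Let $\lambda_0$ be the level nearest the origin and write $\xi_0=(w,u)$, with $w$ its port component. As a function of $w$, the impedance (3) is

$$z=\frac{|w|^2}{\pi(\alpha'+i\lambda_0)+u^\dagger(1+Z^0_{LL})^{-1}u}+O(1+|w|),$$

where $Z^0$ omits the term $n=0$. With positive probability $|\lambda_0|$ and $|u|$ are as small as we please, since $\sum y_k<\infty$. The denominator is then close to $\pi\alpha'$, and the Gaussian integral of $e^{\eta\rho}$ over $w$ diverges for $\eta>\beta\pi\alpha'/2$.

As $r\ge\rho$, the average of $e^{\eta r}$ diverges too. By monotonicity it also diverges for all smaller $\alpha'$, including zero, because $e^{\eta r}$ is an increasing limit of continuous convex functions of $s$. Hence $m$ is carried by the points with $\alpha'\ge\alpha$ and by $\infty$.

The variance excludes the remaining alternatives. Averaging over the phase gives $\mathrm{Var}\,\rho=2\sum_{j\ge1}\langle|s|^{2j}\rangle$. By monotonicity, each term at such a point is at most its value at $(\alpha;0)$. It remains to show that the first term strictly decreases with any added loss.

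For added uniform loss, $s$ is analytic in complex $\alpha$ and its law does not depend on $\mathrm{Im}\,\alpha$. So $\langle|s|^2\rangle$ is convex in real $\alpha$. It is positive and tends to zero by (13), so it is strictly decreasing.

For one added resistor of reflection coefficient $d$, let $\sigma$ be the two-port matrix of $P^{(\alpha;0)}$. Expand $s=\sigma_{11}+d\sigma_{12}\sigma_{21}/(1-d\sigma_{22})$ and average over the phase of port 2:

$$\langle|s|^2\rangle=\langle|\sigma_{11}|^2\rangle+\sum_{j\ge1}d^{2j}\big\langle|\sigma_{12}\sigma_{21}\sigma_{22}^{\,j-1}|^2\big\rangle .$$

The $j=1$ coefficient is positive, because $\sigma$ is nonzero and invariant under (2). So the sum is strictly smaller for $d<1$ than for the open circuit $d=1$. Equality of the variances therefore forces $m$ to sit at $(\alpha;0)$, which proves (C).

For (D), use (2) to make $s_N(1)=D$, and set $Y(p)=[1-s_N(p)][1+s_N(p)]^{-1}$. By the maximum principle the inverse exists for all $p$, and row and column $k$ of $Y(p)$ vanish if $y_k=0$. Hence $Y(p)=Y^{1/2}F(p)Y^{1/2}$ with $F$ as in (D).

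Schwarz's lemma gives $\|(F-1)(F+1)^{-1}\|\le|p-1|/|p+1|$. There is therefore a number $\kappa$, depending only on $p$, such that $F$ and $F^{-1}$ have norms at most $\kappa$ and Hermitian parts at least $1/\kappa$. Likewise $|h(p)|\le\kappa\alpha$.

Take as parameters the entries of $Y(p)$ and the function $t(p)=\pi h(p)+\mathrm{tr}\,Y(p)$, with $h=0$ for a finite $N$-port. The conditions $\mathrm{Re}[t-\sum_{k\le j}Y_{kk}]\ge0$ survive limits and ensure $\mathrm{Re}\,h\ge0$. By Montel's theorem, the parameter space with $\tau=t(1)=\infty$ adjoined is again compact.

The circuit representation holds for the load $Y(p)$, and now

$$s_M=1-2\big[\big((1\oplus F^{-1})+Z\big)^{-1}\big]_{PP}.$$

Thus (5) holds with $2\kappa^2$ in place of 2, and (8) holds with $|h|$ in place of $\alpha$ for $R>2|h|$. In (12), $W_L^\dagger W_L$ becomes $W_L^\dagger FW_L$, a Gaussian quadratic form in $Y(p)$. The difference between $Y(p)$ and its $j\times j$ corner has Hilbert–Schmidt norm at most $2\kappa\tau/\sqrt j$. Its quadratic form is therefore its trace times the identity, up to $O(j^{-1/2})$ in probability. This produces the term $\pi h(p)$ and proves (10) jointly at any finite set of frequencies. For bounded analytic functions, that is convergence in law.

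If instead $\tau\to\infty$, the bounds on $F$ give

$$\mathrm{tr}[1-s_N(p)^\dagger s_N(p)]\ge\frac{4\tau}{\kappa(1+\kappa)^2}\to\infty,$$

so $s_M(p)\to0$ at each $p$ by (4) and (13). The compactness argument used for (A) now yields the mixture.

Conversely, each pair $(h,Y(p))$ is a limit of finite $N$-ports. Take the $j\times j$ corner of $Y(p)$, add $N-j$ equal admittances $\pi h(p)/(N-j)$, and let $j$ grow slowly. Its law is therefore coupling independent, which completes (D).

These results use only linearity, passivity and, for (D), causality, so they apply equally to acoustic enclosures and quantum dots. Their hypothesis is stronger than what was tested in [1], where two antennas were compared. It involves all lossless networks and arbitrarily many ports. The latter requirement cannot be dropped, since at fixed $N$ any law of the $y_k$ gives an invariant ensemble, and (4) states what survives for finite $N$. We do not prove that any particular billiard is coupling independent, and we do not claim that the exponent in (4) is optimal.

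In conclusion, normalization by the radiation impedance removes the dependence on coupling for all port numbers if and only if the statistics are those of a mixture of random matrix cavities with uniform loss and localized absorbers, the radiation case included. A single control parameter suffices exactly when the total absorption tends to a fixed value and the fraction absorbed from every incident wavefront tends to zero. Given coupling independence, exact agreement of one resistance PDF with the single-parameter model fixes the impedance statistics at that frequency for every number of ports.

---

[1] S. Hemmady, X. Zheng, E. Ott, T. M. Antonsen, and S. M. Anlage, Phys. Rev. Lett. **94**, 014102 (2005).

[2] X. Zheng, T. M. Antonsen, and E. Ott, Electromagnetics **26**, 3 and 37 (2006); cond-mat/0408327 and cond-mat/0408317.

[3] Y. V. Fyodorov and D. V. Savin, JETP Lett. **80**, 725 (2004); D. V. Savin, H.-J. Sommers, and Y. V. Fyodorov, JETP Lett. **82**, 544 (2005).

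[4] P. W. Brouwer and C. W. J. Beenakker, Phys. Rev. B **55**, 4695 (1997).

[5] A. Grabsch, arXiv:1909.01002.

[6] D. V. Savin, O. Legrand, and F. Mortessagne, Europhys. Lett. **76**, 774 (2006).

[7] Y. V. Fyodorov and D. V. Savin, arXiv:2606.10957; N. Shaibe, J. Erb, and S. M. Anlage, arXiv:2611.18990.

[8] E. P. Wigner, Ann. Math. **53**, 36 (1951); Proc. Cambridge Philos. Soc. **47**, 790 (1951).

[9] P. W. Brouwer, K. M. Frahm, and C. W. J. Beenakker, Waves Random Media **9**, 91 (1999); cond-mat/9809022.

[10] F. J. Dyson, J. Math. Phys. **3**, 140 (1962); P. W. Brouwer, Phys. Rev. B **51**, 16878 (1995).

[11] E. Kogan, P. A. Mello, and He Liqun, Phys. Rev. E **61**, R17 (2000).

[12] D. Pickrell, Pacific J. Math. **150**, 139 (1991); G. Olshanski and A. Vershik, Amer. Math. Soc. Transl. (2) **175**, 137 (1996).

[13] A. Borodin and G. Olshanski, Commun. Math. Phys. **223**, 87 (2001).

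[14] M. L. Mehta, *Random Matrices*, 3rd ed. (Elsevier, 2004); F. Haake, M. Kuś, H.-J. Sommers, H. Schomerus, and K. Życzkowski, J. Phys. A **29**, 3641 (1996).

[15] D. Holcomb and B. Valkó, Ann. Inst. H. Poincaré Probab. Statist. **53**, 1181 (2017).
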